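\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}{Definition}[section]

\newcommand{\Rs}{\mathbb{R}}
\newcommand{\cA}{{\cal A}}
\newcommand{\bpr}{\noindent{\bf Proof.} \hspace{1 em}}
\newcommand{\epr}{\hfill $\Box$ \medskip}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\title{On the Complexity of Universal Rigidity \\ for Generic Bar Frameworks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent {\bf AMS classification:} 52C25, 90C22, 68Q17.

\noindent {\bf Keywords:} Universal rigidity, generic frameworks, stress matrices,
semidefinite feasibility, smoothed analysis, sensor network localization.
\vspace{0.1in}

\begin{abstract}
A bar framework is universally rigid if its edge lengths determine it, up to
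congruence, among frameworks of all dimensions. A generic framework has this
property exactly when it carries a positive semidefinite stress matrix of maximum
rank. Local and global rigidity become easy to test once the points are generic,
and semidefinite feasibility becomes easy once its data are randomly perturbed. It
is natural to expect the same of universal rigidity.

We show that genericity does not help. In every fixed dimension, an arbitrary
linear matrix inequality can be converted in polynomial time into a framework on
$n$ nodes such that, however the nodes are moved by at most $1/\mathrm{poly}(n)$,
the framework is universally rigid if and only if the inequality is infeasible.
Hence a smoothed polynomial time test for universal rigidity would decide
worst-case semidefinite feasibility exactly. We also construct neighborhoods of
radius $1/\mathrm{poly}(n)$ consisting of universally rigid frameworks for which
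edge length errors of size $2^{-2^{\Omega(n)}}$ permit deformations of constant
size, and for which every positive semidefinite stress matrix of maximum rank has
doubly exponential condition number.
\end{abstract}

\section{Introduction}

Let $G$ be a simple connected graph with nodes $1,\ldots,n$ and edge set $E(G)$,
and let $p=(p^1,\ldots,p^n)$ be a {\em configuration} of points whose affine hull
is $\Rs^r$. The pair $G(p)$ is called a {\em bar framework} in $\Rs^r$. Another
framework $G(q)$, in a space of any dimension, is {\em equivalent} to $G(p)$ if
the equation $\|q^i-q^j\|=\|p^i-p^j\|$ holds on every edge, and {\em congruent} to
$G(p)$ if it holds for every pair of nodes. We call $G(p)$ {\em universally rigid}
if all frameworks equivalent to it are congruent to it. The configuration is {\em
generic} if its coordinates satisfy no non-zero polynomial over the rationals, and
it is in {\em general position} if any $r+1$ of its points are affinely
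independent.

Much of the interest in this notion comes from sensor network localization. The
universally rigid frameworks are those for which the semidefinite relaxation of
the localization problem has the true configuration as its only solution; see So
and Ye \cite{SY07} and Zhu, So and Ye \cite{ZSY10}. Physical sensors are not
expected to occupy special positions. So one would like to know whether the
property can be recognized efficiently, and whether the relaxation is numerically
reliable, when the configuration is generic.

\subsection{Stress Matrices and Semidefinite Feasibility}

Let $\cA$ be the $(r+1)\times n$ matrix whose $i$th column is $\hat p^i=(p^i,1)$.
A {\em stress matrix} of $G(p)$ is a symmetric matrix $S$ of order $n$ such that
$\cA S=0$, and $s_{ij}=0$ whenever $i$ and $j$ are distinct and non-adjacent. Its
rank is at most $n-r-1$. Work begun by Connelly \cite{con82} has led to the
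following result.

\begin{thm}[Alfakih and Ye \cite{AY13}, Gortler and Thurston \cite{GT14}]
\label{known}
Let $r\le n-2$. A framework in general position in $\Rs^r$ that has a positive
semidefinite stress matrix of rank $n-r-1$ is universally rigid. Conversely, every
generic universally rigid framework has such a stress matrix.
\end{thm}

For arbitrary configurations a sequence of stresses may be needed \cite{CG15}.
Theorem \ref{known} expresses the generic case as an instance of {\em semidefinite
feasibility} (SDF): given symmetric matrices $A_0,\ldots,A_k$, decide whether
\beq \label{sdf}
A_0+x_1A_1+\cdots+x_kA_k\succeq 0 \quad\mbox{for some } x\in\Rs^k .
\eeq
As a computational problem, SDF has integer data written in binary. It is not
known to be solvable in polynomial time, or even to belong to NP, and it is at
least as hard as comparing numbers given by arithmetic circuits \cite{TV08}.

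There are two reasons to hope that generic frameworks give only easy instances.
First, this is what happens for the other notions of rigidity. Local and global
rigidity are intractable for arbitrary frameworks \cite{abel16,sax79}, but for
generic ones they reduce to rank computations \cite{AR78,con05,GHT10}. Second,
Tang and Lim \cite{TL26} have recently shown that SDF is decided exactly, in
expected polynomial time, when the entries of its data are randomly perturbed.

Our main result shows that all of the difficulty of SDF survives a perturbation of
the points. This is so even on the line.

\begin{thm} \label{main}
For every $r\ge1$ there are a constant $c$ and a polynomial time algorithm with
the following property. Given an instance of SDF, the algorithm returns a graph
$G$ with $n$ nodes and $O(n)$ edges, and a rational configuration $\bar p$ in
$\Rs^r$ of diameter at most $2$. For every configuration $p$ in $\Rs^r$ such that
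\beq \label{ball}
\|p^i-\bar p^i\|\le n^{-c} \quad\mbox{for } i=1,\ldots,n,
\eeq
the framework $G(p)$ is universally rigid if and only if the instance is
infeasible.
\end{thm}

No gap is assumed in the instance. Its answer may depend on quantities that are
doubly exponentially small, while the points move independently by inverse
polynomial amounts. Almost every configuration satisfying (\ref{ball}) is generic.
The size of the neighborhood also lets us choose the points at random, as in the
smoothed analysis of Spielman and Teng \cite{ST04}, or fix them in advance.

\begin{thm} \label{smooth}
Let $r\ge1$ be fixed.
\begin{enumerate}
\item Let each coordinate of a rational framework in $\Rs^r$ be perturbed by an
independent uniform number from $[-\sigma,\sigma]$. Suppose that some algorithm,
with access to the binary digits of the perturbed coordinates, decides universal
rigidity of the perturbed framework with probability at least $2/3$, in time
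polynomial in the input size and $1/\sigma$, for every input framework and every
$\sigma\in(0,1)$. Then SDF belongs to BPP.
\item SDF is polynomial time equivalent to testing universal rigidity of
frameworks whose configuration is a full grid $\{1,\ldots,m\}^r$. For $r=1$ these
are the frameworks with $p^i=i$.
\end{enumerate}
\end{thm}

These are hardness statements relative to SDF, whose complexity remains open. The
next theorem is unconditional. By the {\em condition number} of a positive
semidefinite matrix we mean the ratio of its largest eigenvalue to its smallest
non-zero eigenvalue.

\begin{thm} \label{cond}
For every $r\ge1$ there are constants $c,c'>0$ such that, for infinitely many $n$,
there is a framework $G(\bar p)$ on $n$ nodes in $\Rs^r$, of diameter at most $2$,
for which every $p$ satisfying (\ref{ball}) has the following properties.
\begin{enumerate}
\item $G(p)$ is universally rigid.
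\item There is a configuration $q$, in a space of higher dimension, whose squared
edge lengths differ from those of $p$ by at most $2^{-2^{c'n}}$, while some other
squared distance differs by at least $c'$.
\item Every positive semidefinite stress matrix of $G(p)$ of rank $n-r-1$ has
condition number at least $2^{2^{c'n}}$.
\end{enumerate}
\end{thm}

Thus, for a generic universally rigid network, a solution of the semidefinite
relaxation may satisfy the constraints to exponentially many digits and still be
far from the true configuration. The stress matrix promised by Theorem \ref{known}
exists, but with polynomially many digits it cannot be told apart from a matrix of
lower rank. Theorem \ref{cond} does not rule out localization from exact lengths
by other methods.

Section \ref{prel} collects the preliminary facts. Theorem \ref{main} is proved in
Section \ref{pr}, and Theorems \ref{smooth} and \ref{cond} in Section \ref{pr2}.

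\section{Preliminaries} \label{prel}

We need a description of equivalent frameworks by symmetric matrices, and a normal
form for SDF. For a configuration $q$ of any dimension, define its {\em deviation
matrix} $\Delta$, relative to $p$, by
\[
\Delta_{ij}=\tfrac12\left(\|p^i-p^j\|^2-\|q^i-q^j\|^2\right).
\]
So $G(q)$ is equivalent to $G(p)$ when $\Delta$ vanishes on the edges, and
congruent to it when $\Delta=0$. Write $q(\alpha)=\sum_i\alpha_iq^i$. If each of
$\alpha,\beta\in\Rs^n$ has coordinate sum zero, then
\beq \label{dev}
\alpha^T\Delta\beta=q(\alpha)\cdot q(\beta)-p(\alpha)\cdot p(\beta).
\eeq

\begin{lem} \label{lemdev}
Let $p$ be a configuration in $\Rs^r$.
\begin{enumerate}
\item A deviation matrix has at most $r+1$ negative eigenvalues.
\item If a deviation matrix $\Delta$ vanishes on $K\times K$, and
$\alpha\in\ker\cA$ is supported on $K$, then $\Delta\alpha=0$.
\item A symmetric matrix $\Delta$ with zero diagonal and with
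$\cA^T\cA+\Delta\succeq0$ is a deviation matrix.
\end{enumerate}
\end{lem}

\bpr
By (\ref{dev}), $\alpha^T\Delta\alpha=\|q(\alpha)\|^2$ on $\ker\cA$, which has
codimension $r+1$. This gives the first statement. In the second we get
$q(\alpha)=0$. Then by (\ref{dev}) all entries of $\Delta\alpha$ are equal, and
those indexed by $K$ are zero. For the third, take points $q^i$ with Gram matrix
$\cA^T\cA+\Delta$.
\epr

We use two known facts about SDF.

\begin{lem}[Porkolab and Khachiyan \cite{PK97}] \label{lemPK}
There is a polynomial $P$ such that every feasible instance (\ref{sdf}) of bit
size $b$ has a solution with $|x_i|\le 2^{2^{P(b)}}$ for all $i$.
\end{lem}

\begin{lem}[Ramana \cite{ram97}] \label{lemR}
From an instance of SDF one can construct, in polynomial time, another instance
that is feasible if and only if the first is infeasible.
\end{lem}

\begin{defn}
A {\em block system} consists of an unknown symmetric block diagonal matrix $W$,
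with given blocks, and a list of equations. Each equation says that a sum of
entries of the blocks, taken with signs $\pm$ and with repetitions allowed, is
zero. The matrix $W$ is {\em normalized} if $W\succeq0$, $W_{11}=1$, and
$W_{ii}\le1$ for all $i$.
\end{defn}

The next lemma uses the repeated squaring of Khachiyan's well known example.
Similar steps occur in other reductions from SDF; see for instance
\cite{BCN26,mei26}.

\begin{lem} \label{lemblock}
From an instance of SDF one can construct, in polynomial time, a block system with
the following properties. If the instance is feasible, then the system has a
normalized solution. If it is infeasible, then $W_{11}=0$ in every positive
semidefinite solution.
\end{lem}

\bpr
Let $K=P(b)$, and let $L\ge0$ be the least integer such that $2^L$ bounds the sum
of the absolute values of all entries of $A_0,\ldots,A_k$. Take scalars
$s,y_0,\ldots,y_K,\xi_1,\ldots,\xi_k$, the equation $y_0+y_0=s$, and the blocks
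\beq \label{blocks}
[\,s\,],\qquad
\left[\begin{array}{cc}s&y_j\\ y_j&y_{j+1}\end{array}\right]\ (0\le j<K),\qquad
2^{-L}\Big(y_KA_0+\sum_i\xi_iA_i\Big),
\eeq
so that $W_{11}=s$. For $v\in\{y_K,\xi_1,\ldots,\xi_k\}$ introduce further scalars
$v^{(j)}=2^{-j}v$, $0\le j\le L$, by the equations $v^{(0)}=v$ and
$v^{(j+1)}+v^{(j+1)}=v^{(j)}$. Now every entry in (\ref{blocks}) is a signed sum
of polynomially many scalars. Represent each scalar as the off-diagonal entry of an
additional $2\times2$ block. The result is a block system.

If $x$ is a solution as in Lemma \ref{lemPK}, put $s=1$, $y_j=2^{-2^j}$ and
$\xi=y_Kx$. All scalars lie in $[-1,1]$, and giving the additional blocks unit
diagonals yields a normalized solution. Conversely, a positive semidefinite
solution with $s>0$ has $y_j>0$ for all $j$, and then $\xi/y_K$ solves
(\ref{sdf}).
\epr

\section{Proof of Theorem \ref{main}} \label{pr}

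The encoding of equations by linkages goes back to Kempe; see \cite{abel16}. It
ordinarily relies on special lengths, such as those of a parallelogram, and a
perturbation destroys these. We use only the dependency among three points of a
line, on a family of triangles that are attached to one another like a tree. After
a perturbation, the homogeneous coordinates of the points can be rescaled, one
triangle at a time, so that all these dependencies recover their original
coefficients. The remaining edges then impose exact linear equations on the
rescaled deviation matrix. Semidefiniteness is enforced by repeating each block
$r+2$ times, since a deviation matrix has at most $r+1$ negative eigenvalues.
Rescaling, and the coning that we use when $r>1$, are standard operations in this
subject \cite{CG15}.

Fix a block system. The construction involves two large integer constants, $M$ and
then $N_0$. The constants implied by $O(\cdot)$ may depend on $r$ and $M$, but not
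on $N_0$.

\subsection{The Equations}

We first define a set of {\em terminals}, and linear equations for a symmetric
matrix $D$ with zero diagonal indexed by them. We extend $D(x,y)$ bilinearly to
formal linear combinations. A {\em row equation} has the form
\beq \label{row}
\sum_{c\in C^+}D(x,c)=\sum_{c\in C^-}D(x,c),
\eeq
where $C^+$ and $C^-$ are disjoint sets of terminals that do not contain $x$.

There are three {\em base} terminals $b_1,b_2,b_3$. For each row index $i$ of $W$
and each $k=1,\ldots,r+2$ there is a {\em triple} $x_1,x_2,x_3$ of {\em main}
terminals, and we put $\zeta_{ik}=x_1+x_2-x_3$. We wish to impose the following
conditions, where $\delta_{kl}$ is the Kronecker symbol.
\begin{itemize}
\item[(a)] $D(\zeta_{ik},\zeta_{jl})=\delta_{kl}D(\zeta_{i1},\zeta_{j1})$ for all
$k,l$, whenever $i$ and $j$ index the same block.
\item[(b)] The numbers $W_{ij}=D(\zeta_{i1},\zeta_{j1})$ satisfy the equations of
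the block system.
\item[(c)] $M\,D(\zeta_{11},\zeta_{11})+D(b_1,b_2)=0$.
\end{itemize}
After expansion, each of these equations reads
\[
\sum_\mu \pm D(y_\mu,y'_\mu)+\chi\, D(b_1,b_2)=0,
\]
where $y_\mu\ne y'_\mu$ are main terminals, terms may be repeated, and
$\chi\in\{0,1\}$. Replace it by the following row equations, in which the signs
are the same and $v$ and the $v_\mu$ are new terminals:
\beq \label{move}
D(y_\mu,y'_\mu)=D(y_\mu,v_\mu),\qquad D(v_\mu,y_\mu)=D(v_\mu,v),
\eeq
\beq \label{sum}
\sum_\mu\pm D(v,v_\mu)+\chi\, D(v,b_1)=0.
\eeq
If the two sides of (\ref{sum}), written as in (\ref{row}), have different numbers
of terms, assign new {\em dummy} terminals to the shorter side to make up the
difference. A dummy contributes zero to its side.

Next we call the following pairs {\em ties}: all pairs of base terminals; the
pairs $\{x_i,b_j\}$ with $i\ne j$, for each triple; and the pairs $\{y,b_1\}$ and
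$\{y,b_2\}$, for each terminal $y$ that is neither base nor main. For each tie
$\{y,b_j\}$ and each $b_i\notin\{y,b_j\}$ we impose the row equation
\beq \label{tie}
D(b_j,y)=D(b_j,b_i).
\eeq
Equations (\ref{tie}) say that $D$ is constant on the ties. Hence the row
equations (\ref{move}), (\ref{sum}) and (\ref{tie}) together imply (a), (b) and
(c). Note that each of them involves at most two main terminals.

For a row equation (\ref{row}), list the members of its two sides alternately,
dummies included, as $c_1,\ldots,c_{2\ell}$. Indices are read modulo $2\ell$. Put
$s_j=0$ if $c_j$ is a dummy and $s_j=D(x,c_j)$ otherwise. The equation becomes
\beq \label{alt}
\sum_{j=1}^{2\ell}(-1)^js_j=0 .
\eeq

\subsection{The Framework}

The nodes of $G$ are the terminals, together with the {\em joints}, {\em probes},
{\em link nodes} and {\em apexes} introduced below. Let $n$ be their total number
and put $N=N_0n^2$. Each joint $m$ has a weight $\kappa(m)$, which plays no part
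in the definition of the graph. To {\em link} a joint $m$ to a node $x$ means to
add a link node $[m,x]$ and a triangle on $m$, $x$ and $[m,x]$. With this triangle
we associate the formal relation
\beq \label{rel1}
[m,x]=m-\kappa(m)\,x .
\eeq

For each terminal $y\ne b_1$ add a joint $g_y$ of weight 1, and link it to $y$ and
to $b_1$. For each row equation (\ref{row}) add a triangle of joints $m_0,m_1,m_2$,
of weights $1$, $N$ and $1-N$, with the relation
\beq \label{rel2}
m_0=m_1+m_2,
\eeq
and add probes $z_1,\ldots,z_{2\ell}$. Let $m(j)$ be $m_1$ for odd $j$ and $m_2$
for even $j$, and let $\kappa_j$ be its weight. Link $m_0$ to $x$, and link $m(j)$
to $z_j$ for each $j$. Then, for each $j$, add the following edges:
\begin{itemize}
\item[(E1)] from $z_j$ to $[g_y,y]$ and $[g_y,b_1]$, for each
$y\in\{c_j,c_{j+1},b_2,b_3\}\setminus\{b_1\}$;
\item[(E2)] from $c_j$ to $[m(j),z_j]$ and $[m(j-1),z_{j-1}]$;
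\item[(E3)] from $c_j$ to $m_0$ if $c_j$ is a dummy, and to $[m_0,x]$ otherwise.
\end{itemize}
Finally add $r-1$ apexes, each adjacent to all other nodes. This completes $G$,
which has $O(n)$ edges. From now on a {\em triangle} means one of those that carry
a relation (\ref{rel1}) or (\ref{rel2}).

Assign a vector $\bar a_i\in\Rs^2$ to each node $i$ other than an apex, as follows.
\[
\begin{array}{ll@{\qquad\qquad}ll}
b_1: & (1,\,1/N)   & g_y: & (1,\,N^2)\\
b_2: & (1,\,-1/N)  & m_0: & (1,\,2N^2)\\
b_3: & (1+1/N,\,0) & m_1: & (N,\,N^2)\\
\mbox{other terminals}: & (1,\,0) & m_2: & (1-N,\,N^2)\\
\mbox{probes}: & (1,\,2/N) & [m,x]: & \bar a_m-\kappa(m)\bar a_x
\end{array}
\]
These vectors satisfy all the relations, and the first coordinate of a joint is
its weight. Let $e_1,\ldots,e_r$ be the standard basis of $\Rs^r$. If
$\bar a_i=(\alpha,\beta)$, put
\[
\bar\lambda_i=\alpha+\beta\in[1/2,\,3N^2],\qquad
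\bar p^i=(\beta/\bar\lambda_i)\,e_1 .
\]
Place the apexes at $e_2,\ldots,e_r$. All other points are within $O(1/N)$ of $0$
or $e_1$, so $\bar p$ has diameter at most 2. Both $G$ and $\bar p$ are computed
in polynomial time.

\begin{lem} \label{lemscale}
There is a constant $c$ such that for every $p$ satisfying (\ref{ball}) there are
scalars $\lambda_i$ and a $2\times(r+1)$ matrix $\Lambda$ with the following
properties. The null space of $\Lambda$ is spanned by the apex columns of $\cA$,
and $\|\Lambda\|$ lies between two positive constants. The vectors
$a_i=\lambda_i\Lambda\hat p^i$ of the other nodes satisfy all relations
(\ref{rel1}) and (\ref{rel2}) exactly, and
\[
|\lambda_i-\bar\lambda_i|\le N^{-2},\qquad \|a_i-\bar a_i\|\le N^{-2}.
\]
\end{lem}

\bpr
Put $\rho=n^{-c}$. The points $0$, $e_1$ and the apexes of $p$ span a simplex that
is close to the standard one. Let $\Lambda$ send $(y,1)$ to the barycentric
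coordinates of $y$ at the vertices $0$ and $e_1$. Then $\Lambda$ has the stated
null space and norm, and $\tilde a_i=\bar\lambda_i\Lambda\hat p^i$ is within
$O(N^2\rho)$ of $\bar a_i$. We look for $a_i=\theta_i\tilde a_i$, starting with
$\theta_{b_1}=1$.

Take the triangles in five rounds: the links of the $g_y$ to $b_1$; the links of
$g_y$ to $y$; the links of $m_0$ to $x$; the triangles $m_0,m_1,m_2$; and the
links of $m(j)$ to $z_j$. Each triangle then has one node from an earlier round
(or $b_1$) and two nodes not met before, and every node other than an apex is
reached. The relation of the triangle is a $2\times2$ linear system for the
factors $\theta_i$ of its two new nodes. When $p=\bar p$ this system has the
solution $(1,1)$, its entries are $O(N^2)$, and its determinant is at least 1 in
absolute value. So each round multiplies the error by at most a fixed power of
$N$, and $|\theta_i-1|\le N^{O(1)}\rho$ for all $i$. Put
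$\lambda_i=\theta_i\bar\lambda_i$ and take $c$ large.
\epr

For the rest of this section we fix such a $p$, together with $\Lambda$,
$\lambda_i$ and $a_i$.

\subsection{Rigidity}

\begin{lem} \label{lemrigid}
If $W_{11}=0$ in every positive semidefinite solution of the block system, then
$G(p)$ is universally rigid.
\end{lem}

\bpr
Let $\Delta$ be the deviation matrix of an equivalent framework. Its apex rows are
zero. On the other nodes put $D(i,j)=\lambda_i\lambda_j\Delta_{ij}$. We must show
that $D=0$. Call a set $K$ of these nodes {\em fixed} if $D$ vanishes on
$K\times K$. For a fixed set $K$,
\beq \label{star}
\sum_{i\in K}\alpha_ia_i=0\quad\mbox{implies}\quad
\sum_{i\in K}\alpha_iD(i,y)=0\ \mbox{ for all } y.
\eeq
Indeed, $\sum\alpha_i\lambda_i\hat p^i$ lies in the null space of $\Lambda$, so it
is a combination of apex columns. Now apply part 2 of Lemma \ref{lemdev} to $K$
together with the apexes.

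Every triangle is fixed. So every column of $D$ satisfies the relations
(\ref{rel1}) and (\ref{rel2}), and an edge from $y$ to $[m,x]$ gives
$D(m,y)=\kappa(m)D(x,y)$. Consider a row equation and put $t_j=D(z_j,b_1)$. The
edges (E1) and (E2) give
\beq \label{probe}
D(z_j,y)=t_j\quad\mbox{for } y\in\{c_j,c_{j+1},b_1,b_2,b_3\},
\eeq
\beq \label{joint}
D(m(j),c_j)=\kappa_jt_j,\qquad D(m(j-1),c_j)=\kappa_{j-1}t_{j-1}.
\eeq
The edges (E3) give $D(m_0,c_j)=s_j$. Therefore, by (\ref{rel2}),
\beq \label{tele}
s_j=\kappa_jt_j+\kappa_{j-1}t_{j-1}\quad\mbox{for all } j,
\eeq
and (\ref{alt}) follows. Thus all row equations hold, and so do (a), (b) and (c).

Suppose that one of the blocks $(D(\zeta_{i1},\zeta_{j1}))$ has an eigenvector
$\alpha$ with a negative eigenvalue. By (a), $D$ is negative definite on the span
of the $r+2$ independent vectors $\sum_i\alpha_i\zeta_{ik}$. This contradicts part
1 of Lemma \ref{lemdev}. So by (b) these blocks form a positive semidefinite
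solution, and $D(\zeta_{11},\zeta_{11})=0$. By (c), $D$ vanishes on all ties.

By (\ref{star}), a node $y$ can be added to a fixed set $K$ as soon as
$D(y,i)=D(y,j)=0$ for two nodes $i,j\in K$ with $a_i$ and $a_j$ linearly
independent. The set $\{b_1,b_2,b_3\}$ is fixed, and its vectors are pairwise
independent. Every other terminal is tied to two base terminals, so it can be
added. The three points $a_{b_1},a_{b_2},a_{b_3}$ of the plane are not collinear.
Hence $a_{b_3}=\alpha a_{b_1}+\beta a_{b_2}$ with $\alpha+\beta\ne1$, and
(\ref{star}) and (\ref{probe}) give $t_j=(\alpha+\beta)t_j$. So every $t_j$ is
zero, and the probes can be added. Next add $g_y$ by means of $y$ and $b_1$. By
(\ref{joint}), $m(j)$ can be added by means of $z_j$ and $c_j$. Finally add each
$m_0$, and then each link node, by means of the other two nodes in its relation.
Hence $D=0$.
\epr

\subsection{Flexibility}

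It remains to show that the many auxiliary edges impose no hidden constraint. We
allow approximate solutions, since these are needed for Theorem \ref{cond}.

\begin{lem} \label{lemflex}
Let $0\le\epsilon\le1$, and let $W$ be a normalized matrix that satisfies each
equation of the block system with error at most $\epsilon$. Then there is a
configuration $q$ whose deviation matrix satisfies $|\Delta_{ij}|=O(\epsilon)$ on
all edges, vanishes in the apex rows, and has
\beq \label{base}
\Delta_{ij}=-\frac{\gamma}{\lambda_i\lambda_j}
\quad\mbox{for distinct base terminals } i,j,
\eeq
where $\gamma=\|\Lambda\|^{-2}$.
\end{lem}

\bpr
For the nodes other than apexes we construct vectors $u_i$, in a Euclidean space
of large dimension containing $\Rs^2$, such that $\|u_i\|=\|a_i\|$. Put
\[
D(i,j)=u_i\cdot u_j-a_i\cdot a_j .
\]
We will arrange that $D=-1$ on the ties and $|D|\le\epsilon$ on the edges. A unit
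vector is called {\em fresh} if it is orthogonal to $\Rs^2$ and to all vectors
chosen before it.

\medskip\noindent{\em Step 1: the main terminals.}
Choose vectors $h_{ik}$ orthogonal to $\Rs^2$ with
$h_{ik}\cdot h_{jl}=\delta_{kl}W_{ij}/M$. For the triple of $\zeta_{ik}$, take two
fresh vectors $f,f'$ and put
\[
u_{x_3}=\|a_{x_3}\|f,\qquad w=a_{x_1}+a_{x_2}-a_{x_3}+h_{ik}+u_{x_3},
\]
\[
u_{x_1}=\theta w+\varphi f',\qquad u_{x_2}=(1-\theta)w-\varphi f',
\]
where
\[
\theta=\frac{\|w\|^2+\|a_{x_1}\|^2-\|a_{x_2}\|^2}{2\|w\|^2},\qquad
\varphi=\left(\|a_{x_1}\|^2-\theta^2\|w\|^2\right)^{1/2}.
\]
We have $\|h_{ik}\|^2\le1/M$. So as $M$ and $N$ tend to infinity, $\theta$ tends
to $1/2$, $\varphi^2$ tends to $1/2$, and the three vectors tend uniformly to
\[
\tfrac12\big((1,0)+f\big)\pm f'/\sqrt2 \quad\mbox{and}\quad f.
\]
Hence, once $M$ and $N$ exceed an absolute constant, the vectors are well defined
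and have the required norms, and the following two facts hold. Distinct main
terminals $y,y'$ have $|u_y\cdot u_{y'}|\le0.55$. The projections of any two
vectors of a triple to its plane $\mathrm{span}(f,f')$ form a matrix whose inverse
has norm $O(1)$. By construction,
\beq \label{Wblock}
D(\zeta_{ik},\zeta_{jl})=\delta_{kl}W_{ij}/M .
\eeq

\medskip\noindent{\em Step 2: the terminals $v$ and $v_\mu$, and the dummies.}
For each $v$ and each dummy take a fresh vector, scaled to the required norm.
Equations (\ref{move}) prescribe the inner products of $u_{v_\mu}$ with
$u_{y_\mu}$ and with $u_v$. Both prescribed values are
$u_{y_\mu}\cdot u_{y'_\mu}+O(N^{-2})$. The vectors $u_{y_\mu}$ and $u_v$ are
orthogonal and have norm $1+O(N^{-2})$. So a combination of them, of squared norm
less than $0.7$, has these inner products. Add a multiple of a fresh vector to
reach the required norm. Its coefficient is at least $1/2$.

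Call a set of terminals and probes {\em thin} if it contains at most two members
of each triple. The vectors chosen so far have the following property, for an
absolute constant $C\ge4$.
\begin{itemize}
\item[(I)] If $F$ is a thin set of nodes already placed and $|\beta_y|\le1$ for
$y\in F$, then there is a vector $w$ with $w\cdot u_y=\beta_y$ for all $y\in F$.
It is a combination of at most $n$ of the fresh vectors used so far, with
coefficients of absolute value at most $C$. In particular $\|w\|\le C\sqrt n$.
\end{itemize}
To see this, first choose the component of $w$ in the plane of each triple. Then
choose the coefficients of the fresh vectors of the $v$'s and the dummies, and
last those of the $v_\mu$'s. No choice disturbs an earlier equation. The equation
of $v_\mu$ involves only its own fresh vector, one $v$, and one triple, so all
coefficients are $O(1)$.

\medskip\noindent{\em Step 3: the base terminals and the probes.}
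These nodes are placed one at a time. Each will have prescribed inner products of
size $O(n/N)$ with a thin set of earlier nodes. By (I), these are attained by a
vector $w_0$ of norm $O(n^{3/2}/N)$, which is at most $1/(C\sqrt n)$ if $N_0$ is
large. Add a multiple of a fresh vector, with coefficient at least $1/2$, to reach
the required norm. Property (I) persists with the same $C$. Indeed, if $w$ solves
the equations of the earlier nodes, then the equation of the new node is solved by
adding its fresh vector with a coefficient of absolute value at most
$2(1+|w\cdot w_0|)\le4$.

For $b_j$ we prescribe $u_{b_j}\cdot u_y=a_{b_j}\cdot a_y-1=O(1/N)$ for every
earlier $y$ tied to $b_j$. These nodes form a thin set, since the $j$th member of
each triple is omitted. Now $D=-1$ on the ties. By (\ref{Wblock}) and $W_{11}=1$,
conditions (a) and (c) hold, and (b) holds with error at most $\epsilon$. So every
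row equation holds with error at most $\epsilon$.

Consider a row equation. Its numbers $s_j$ are now defined, and they are $O(1)$.
Put $\eta_0=\eta_{2\ell}=0$ and $\eta_j=s_j+1-\eta_{j-1}$ for $1\le j<2\ell$, and
let
\[
t_j=-1+\eta_j/\kappa_j .
\]
Then $\eta_j=O(n)$. Since $\kappa_j+\kappa_{j-1}=1$, equation (\ref{tele}) holds
for $1\le j<2\ell$. The alternating sum of the right sides of (\ref{tele}) is
zero, so for $j=2\ell$ it holds with error at most $\epsilon$. Place $z_j$ so that
(\ref{probe}) holds. The inner products that this prescribes are
$a_{z_j}\cdot a_y+t_j=O(n/N)$, on a thin set, as required.

\medskip\noindent{\em Step 4: the joints.}
For $g=g_y$ we require $D(g,y)=D(g,b_1)=0$, and $D(g,z_j)=t_j$ for each probe
$z_j$ adjacent to $[g,y]$. This prescribes inner products of size $O(N)$ on a thin
set. By (I) they are attained by a vector of norm $O(N\sqrt n)$, which is less
than $\|a_g\|$. Complete it with a fresh vector.

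For the joints of a row equation we put $u_{m_i}=Ja_{m_i}$, where $J$ is a matrix
with two orthonormal columns. Then $D$ vanishes on their triangle, and
\[
D(m_i,y)=a_{m_i}\cdot(J^Tu_y-a_y).
\]
We prescribe the vector $d_y=J^Tu_y\in\Rs^2$ for each $y$ in the thin set formed
by $x$, the $z_j$ and the $c_j$. If $y$ is $x$ or $z_j$, and $m$ is the joint of
this triangle that is linked to it, let $d_y$ be the orthogonal projection of
$a_y$ on $a_m$. Then $D(m,y)=0$ and $\|d_y\|=O(1/N)$. If $y=c_j$, define $d_y$ by
the two equations (\ref{joint}). On writing $d_y=a_y-(1,0)+d'$, these become
\[
a_{m(i)}\cdot d'=a_{m(i)}\cdot(1,0)+\kappa_it_i=\eta_i+O(N^{-2}),\qquad i=j-1,\,j.
\]
The inverse of the matrix with rows $a_{m_1}$ and $a_{m_2}$ has norm $O(1/N)$.
Hence $\|d_y\|=O(n/N)$. By (I) there is a matrix $J_0$ with two columns, of norm
$O(n^{3/2}/N)<1$, such that $J_0^Tu_y=d_y$ for all these $y$. Let the columns of
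$J_1$ be two fresh vectors, and take
\[
J=J_0+J_1(I-J_0^TJ_0)^{1/2}.
\]

\medskip\noindent{\em Step 5: conclusion.}
Put $u_{[m,x]}=u_m-\kappa(m)u_x$. Both the $u_i$ and the $a_i$ now satisfy all the
relations, and hence so does every column of $D$. Since
$D(m,m)=D(x,x)=D(m,x)=0$ for each link, $D$ vanishes on its triangle, including
the diagonal entry of $[m,x]$. It vanishes on the edges (E1) by (\ref{probe}) and
the choice of $u_g$. It vanishes on the edges (E2) by (\ref{probe}) and
(\ref{joint}). Its value on an edge (E3) is the error in (\ref{tele}), which is at
most $\epsilon$ in absolute value.

Let $\Delta_{ij}=\gamma D(i,j)/(\lambda_i\lambda_j)$, with zeros in the rows and
columns of the apexes. Then
\[
\cA^T\cA+\Delta\ \succeq\ \gamma(\Lambda\cA)^T(\Lambda\cA)+\Delta .
\]
The right side is $\gamma$ times the Gram matrix of the vectors $u_i/\lambda_i$,
with zero vectors for the apexes. So by part 3 of Lemma \ref{lemdev}, $\Delta$ is
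a deviation matrix. It has the stated properties because $\lambda_i\ge1/4$ and
$\gamma=O(1)$.
\epr

We can now put the pieces together.

\medskip
\noindent{\bf Proof of Theorem \ref{main}}

Apply the construction to the block system of Lemma \ref{lemblock}, and let $p$
satisfy (\ref{ball}) with $c$ as in Lemma \ref{lemscale}. If the instance is
infeasible, then $G(p)$ is universally rigid by Lemma \ref{lemrigid}. If it is
feasible, then Lemma \ref{lemflex} with $\epsilon=0$ gives an equivalent
framework, which by (\ref{base}) is not congruent to $G(p)$.
\epr

\section{Proofs of Theorems \ref{smooth} and \ref{cond}} \label{pr2}

\noindent{\bf Proof of Theorem \ref{smooth}}

Given an instance of SDF, construct $G(\bar p)$. Let $\sigma$ be the largest power
of 2 with $2\sigma\sqrt r\le n^{-c}$. Replace each coordinate of $\bar p$ by the
midpoint of a dyadic interval of length $2\sigma$ that contains it. Every
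perturbation of these new coordinates by at most $\sigma$ satisfies (\ref{ball}).
The binary digits of a uniformly perturbed coordinate are known up to a certain
place, and are independent fair bits from there on. So we can simulate the
supposed algorithm in polynomial time. By Theorem \ref{main} it decides the
instance with probability at least $2/3$. This proves the first statement.

For the second, apply Lemma \ref{lemR} and then Theorem \ref{main}, so that
universal rigidity corresponds to feasibility. Dilate by a polynomial factor and
translate, so that each of the balls in (\ref{ball}) contains at least $n$ points
of a grid $\{1,\ldots,m\}^r$, with $m$ polynomial in $n$. Place the nodes at
distinct grid points in their balls. The nodes $b_1$ and $g_{b_2}$ and the apexes
form a clique of $r+1$ affinely independent points. Put a new node at each unused
grid point and join it to this clique. Every framework equivalent to the old one
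extends to the new nodes in exactly one way, namely by keeping their barycentric
coordinates with respect to the clique. So universal rigidity is unaffected.

For the reverse reduction, let $G(p)$ be any rational framework, and write
$d_{ij}(X)=X_{ii}+X_{jj}-2X_{ij}$. For a pair of nodes $k,l$ and a choice of sign,
consider the system
\[
X\succeq0,\quad t\ge0,\quad d_{ij}(X)=t\|p^i-p^j\|^2\ \mbox{ for } (i,j)\in E(G),
\]
\[
\pm\big(d_{kl}(X)-t\|p^k-p^l\|^2\big)\ge1 .
\]
Since $G$ is connected, a solution has $t>0$, and $X/t$ is then the Gram matrix of
an equivalent framework that is not congruent to $G(p)$. Every such framework
gives a solution of one of these systems. So $G(p)$ is universally rigid if and
only if all of them are infeasible. Apply Lemma \ref{lemR} to each and take the
direct sum of the results.
\epr

\noindent{\bf Proof of Theorem \ref{cond}}

For a large integer $K$, take the block system from the proof of Lemma
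\ref{lemblock}, omit the last block of (\ref{blocks}) and the scalars $\xi_i$ and
$v^{(j)}$, and add the equation $y_K=0$. Every positive semidefinite solution has
$s=0$. There are $O(K)$ blocks of order at most 2, and $O(K)$ equations with
$O(1)$ terms each. So the graph of Section \ref{pr} has $K\le n=O(K)$ nodes. The
first statement follows from Lemma \ref{lemrigid}.

The values $s=1$ and $y_j=2^{-2^j}$ give a normalized matrix that satisfies the
equations with error $\epsilon=2^{-2^K}$. Let $q$ be given by Lemma \ref{lemflex}.
The scalars $\lambda_i$ of the base terminals are $1+O(1/N)$, and $\gamma$ is
bounded below by a positive constant. So the second statement follows from
(\ref{base}).

For the third, choose a unit vector $\beta\in\Rs^3$ with
$\sum_i\beta_ia_{b_i}=0$. Comparing first coordinates gives
$\sum_i\beta_i=O(1/N)$. As in the proof of (\ref{star}), there is a vector
$\alpha\in\ker\cA$, supported on the base terminals and the apexes, with
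$\alpha_{b_i}=\lambda_{b_i}\beta_i$. Since the apexes are close to
$e_2,\ldots,e_r$, we have $\|\alpha\|=O(1)$. By (\ref{dev}) and (\ref{base}),
\[
\|q(\alpha)\|^2=\alpha^T\Delta\alpha
=\gamma\Big(1-\big(\textstyle\sum_i\beta_i\big)^2\Big)\ge\gamma/2 .
\]
Let $S$ be a positive semidefinite stress matrix of rank $n-r-1$, and let
$\mu_{\min}$ and $\mu_{\max}$ be its extreme non-zero eigenvalues. The column
space of $S$ is $\ker\cA$, so $S\succeq\mu_{\min}\,\alpha\alpha^T/\|\alpha\|^2$.
Moreover, $\cA S=0$ gives
$\sum_{i,j}s_{ij}\,q^i\cdot q^j=\sum_{i,j}s_{ij}\Delta_{ij}$, and only edges
contribute to the last sum. Therefore
\[
\frac{\mu_{\min}\,\gamma}{2\|\alpha\|^2}\ \le\ \sum_{i,j}s_{ij}\,q^i\cdot q^j
\ =\ O(n^2\epsilon\,\mu_{\max}).
\]
So $\mu_{\max}/\mu_{\min}$ is at least a constant multiple of $2^{2^K}/n^2$. This
exceeds $2^{2^{c'n}}$ for a suitable $c'>0$ and all large $K$.
\epr

\end{document}
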